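# Canonical correlations for beta-Stacy and GEM distributions, and product formulae for Jacobi polynomials on the simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lancaster's problem is studied for stick-breaking laws with independent beta factors, in finite and infinite dimension. The Wright–Fisher eigenvalues are canonical correlations of such a law exactly when it has the form of a Dirichlet posterior under right-censoring. For these laws, in infinite dimension, the canonical correlations that depend only on the degree are precisely the mixtures of Pólya urn sequences. For the two-parameter GEM distribution they are all trivial. Gasper's product formula is extended to beta-Stacy laws, and the Dirichlet laws having a product formula in some orthogonal polynomial basis are determined in every dimension. That basis is unique.

## 1. Introduction

This paper concerns pairs $(X,Y)$ of random discrete distributions with a common marginal law $\mu$, such that

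$$\mathbb E[G_n(Y)\mid X]=\rho_nG_n(X)\tag{1.1}$$

for every member of a complete system $\{G_n\}$ of polynomials orthogonal with respect to $\mu$. Lancaster's problem is to describe the sequences $\rho$ that can occur. Equivalently, it asks for all reversible Markov kernels with eigenfunctions $G_n$.

Griffiths and Spanò [10] give this problem as the reason for their construction of Jacobi polynomials on Dirichlet, beta-Stacy and GEM distributions. They also suggest that the infinite-dimensional systems might lead to new versions of the genetic models of Karlin and McGregor [13]. We take up both questions. If the $j$th stick has a beta$(\alpha_j,\beta_j)$ law, the answers are governed by the numbers

$$c_j=\beta_j-\alpha_{j+1}-\beta_{j+1}.$$

We will:

1. prove that the Wright–Fisher eigenvalues are canonical correlations if and only if every $c_j\ge0$, which gives new reversible processes with explicit spectrum (Theorem 3.2);
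2. find all canonical correlations depending only on the degree, for every infinite-dimensional law with $c_j\ge0$ (Theorem 3.4);
3. show that for the two-parameter GEM law the only such couplings are mixtures of $X=Y$ and independence (Theorem 4.1);
4. establish a product formula for beta-Stacy laws, which solves (1.1) for general multi-indexed sequences, and show that none exists for these polynomials in infinite dimension (Theorem 5.1);
5. determine the Dirichlet laws for which *some* system $\{G_n\}$ has a product formula, and prove that the system is unique (Theorem 6.1).

For the beta distribution, the exact range of the product formula is due to Gasper [8]. Koornwinder and Schwartz [15] obtained a product formula for Dirichlet laws with $\alpha_j\ge\sum_{i>j}\alpha_i$ and smallest parameter at least $1/2$; see also [3, 4]. Griffiths and Spanò [11] showed that mixtures of Pólya urn sequences are canonical correlations for Dirichlet and Poisson–Dirichlet laws, and gave conditional converses. The idea of differentiating a product formula at its identity, used in Section 6, comes from Connett and Schwartz [5, 6]. We do not impose their hypotheses on the supports of the product measures.

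Three matters are not settled here: degree-dependent sequences for general laws with some $c_j<0$; the exact range of the product formula when the last parameter is below $1/2$ and some $c_j>0$; and the description of multi-indexed sequences when the product formula fails.

## 2. Distributions and polynomials on the simplex

We write $|x|$ for the sum of the components of $x$, and $a_{(m)}$, $a_{[m]}$ for rising and falling factorials.

### 2.1. Beta-Stacy distributions and censoring

Let $1\le D\le\infty$ and $\Delta=\{x\in[0,1]^D:|x|\le1\}$. Polynomials on $\Delta$ involve finitely many coordinates, and they are dense in $C(\Delta)$. Given independent beta$(\alpha_j,\beta_j)$ variables $B_j$, the *beta-Stacy law* $\mu$ is the law of

$$X_j=B_j\prod_{i<j}(1-B_i),\qquad j\le D.$$

It has full support. Put

$$u_j=1-x_1-\dots-x_j,\qquad \theta_j=\alpha_j+\beta_j,\qquad \theta=\theta_1,\qquad c_j=\beta_j-\theta_{j+1}\quad(j<D).$$

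For finite $D$, the density of $\mu$ with respect to the Dirichlet$(\alpha_1,\dots,\alpha_D,\beta_D)$ law is proportional to $\prod_{j<D}u_j^{c_j}$. Thus $c_j$ plays the role of a number of observations right-censored at $j$ (see [16]), and Dirichlet laws have $c_j\equiv0$.

The *$j$th tail* of $\mu$ is the beta-Stacy law with parameters $(\alpha_i,\beta_i)_{i>j}$. Objects attached to the first tail carry a prime. We write points as $x=(1-u,uv)$, where $u=u_1$ and $v$ lies in the simplex of the first tail.

### 2.2. Jacobi polynomials

The polynomials $Q_n^{a,b}(x)={}_2F_1(-n,n+a+b-1;a;x)$ are orthogonal for the beta$(a,b)$ law. For a finitely supported multi-index $n$, put $N_j=\sum_{i>j}n_i$ and

$$R_n(x)=\prod_j u_{j-1}^{\,n_j}\,Q_{n_j}^{\alpha_j,\beta_j+2N_j}\!\left(\frac{x_j}{u_{j-1}}\right).\tag{2.1}$$

This is the complete orthogonal system of [10], normalized here by $R_n(0)=1$. Recursively,

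$$R_n(x)=Q_{n_1}^{\alpha_1,\beta_1+2k}(1-u)\,u^kR'_{n'}(v),\qquad n=(n_1,n'),\quad k=|n'|.$$

The span $\mathcal H_m$ of $\{R_n:|n|=m\}$ consists of the polynomials of degree $m$ orthogonal to all lower degrees. A *system* $\{G_n\}$ will mean a choice of an orthogonal basis in each $\mathcal H_m$.

### 2.3. Canonical correlations

Given $\rho$ with $\rho_0=1$, define $K_\rho$ on polynomials by $K_\rho G_n=\rho_nG_n$. Call $\rho$ a *canonical correlation sequence* (c.c.s.) if (1.1) holds for some pair with marginals $\mu$.

This is equivalent to $K_\rho$ being *positive*, that is, preserving non-negativity on $\Delta$. One direction follows from the full support of $\mu$, and the other from the Riesz representation theorem. Consequently $|\rho_n|\le1$, and products, mixtures and pointwise limits of c.c.s. are c.c.s. For the system (2.1) with $D=\infty$, positivity can be checked on the finite-dimensional marginals.

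A *kernel sequence* depends only on the degree $m=|n|$. Its operator does not depend on the choice of system.

An operator $A$ is *conditionally positive* if $Af(x)\ge0$ whenever $f\ge0$ on $\Delta$ and $f(x)=0$.

A system has a *product formula* (the hypergroup property) at $e\in\Delta$ if it can be normalized by $G_n(e)=1$ so that $(G_n(y))_n$ is a c.c.s. for every $y\in\Delta$. We then write $K_y$ for the corresponding operator. In that case the c.c.s. are exactly the sequences

$$\rho_n=\int G_n\,\mathrm d\nu,\tag{2.2}$$

where $\nu$ is a uniquely determined probability measure, namely $K_\rho(e,\cdot)$ [2].

## 3. Pólya urn sequences on beta-Stacy distributions

### 3.1. A recursion from right-neutrality

For $b>0$ and $M=0,1,\dots$, set

$$\pi_M^b(m)=\frac{M_{[m]}}{(b+M)_{(m)}},\qquad \pi^b_\infty(m)=1.$$

Let $\Pi_M^b$ be the operator that multiplies $\mathcal H_m$ by $\pi^b_M(m)$, and $\Lambda^b$ the one that multiplies it by $-m(m+b-1)$. Then

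$$M(\Pi_M^b-I)\to\Lambda^b\qquad(M\to\infty).\tag{3.1}$$

The geometric sequence is a mixture of the $\pi^b_M$ (compare [9]). For $0\le r<1$,

$$r^m=(1-r)\sum_{M\ge0}\binom{b+2M-1}{M}\frac{r^M}{(1+r)^{b+2M}}\,\pi_M^b(m).\tag{3.2}$$

Indeed, $\binom{b+2M-1}{M}\pi^b_M(m)=\binom{b+2M-1}{M-m}$, and

$$\sum_{i\ge0}\binom{s+2i}{i}\frac{r^i}{(1+r)^{2i}}=\frac{(1+r)^{s+1}}{1-r}.$$

Take $b=\theta$, subtract (3.2) from its case $m=0$, divide by $1-r$ and let $r\uparrow1$. Monotone convergence gives

$$m=\sum_{M\ge0}\gamma_M\bigl(1-\pi^\theta_M(m)\bigr),\qquad \gamma_M=2^{-\theta-2M}\binom{\theta+2M-1}{M}>0.\tag{3.3}$$

**Lemma 3.1.** *Let $W_l$ be beta$(\beta_1+l,\alpha_1+M-l)$, and write $f_s(v)=f(1-s,sv)$. For every beta-Stacy law and every polynomial $f$,*

$$\Pi_M^\theta f(1-u,uv)=\sum_{l=0}^M\binom Ml u^l(1-u)^{M-l}\,\mathbb E\bigl[(\Pi_l'^{\,\beta_1}f_{W_l})(v)\bigr].\tag{3.4}$$

*Proof.* Fix $h\in\mathcal H'_k$ and take $f=u^{k+i}h(v)$. The right side equals

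$$h(v)\,\frac{\mathbb E\bigl[l_{[k]}(\beta_1+k+l)_{(i)}\bigr]}{(\theta+M)_{(k+i)}},$$

where $l$ is binomial$(M,u)$. This is $u^kh(v)$ times a polynomial in $u$ of degree at most $i$, whose coefficient of $u^i$ is $\pi_M^\theta(k+i)$. So the right side acts triangularly on $u^kh(v)\mathbb R[u]$.

It is also symmetric in $L^2(\mu)$, because the law of $W_l$ is proportional to $s^l(1-s)^{M-l}$ times the law of $1-B_1$. Hence the orthogonalized basis $Q_i^{\alpha_1,\beta_1+2k}(1-u)u^kh(v)$ consists of eigenfunctions, with eigenvalues $\pi^\theta_M(k+i)$. ∎

### 3.2. Censoring and the Wright–Fisher eigenvalues

**Theorem 3.2.** *For a beta-Stacy law with $1\le D\le\infty$, the following are equivalent:*

*(i) $c_j\ge0$ for every $j<D$;*

*(ii) $\pi_M^\theta$ is a c.c.s. for every $M$;*

*(iii) $\mathrm e^{-tm(m+\theta-1)}$ is a c.c.s. for every $t>0$;*

*(iv) $\Lambda^b$ is conditionally positive for some $b>0$.*

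*Any $b$ as in (iv) satisfies $b\ge\theta$. Under (i), $r^m$ is a c.c.s. for every $r\in[0,1]$.*

*Proof.* By (3.2), statement (ii) implies the assertion about $r^m$.

(i)⇒(ii). It suffices to treat finite $D$, by induction. The case $D=1$ is immediate from (3.4). For $D>1$,

$$\pi_l^{\beta_1}(k)=\pi_l^{\theta_2}(k)\,\mathbb E[\xi^k],$$

where $\xi$ is beta$(\theta_2+l,c_1)$, or $\xi=1$ if $c_1=0$. By induction both factors are c.c.s. for the first tail. So every term of (3.4) is a positive operator.

(ii)⇒(iii). By (3.1), $\pi^\theta_M(m)^{\lfloor Mt\rfloor}\to \mathrm e^{-tm(m+\theta-1)}$.

(iii)⇒(iv). Differentiate at $t=0$.

(iv)⇒(i). By (3.1) and (3.3), whenever $f(x)=0$,

$$\Lambda^bf(x)=\lim_{M\to\infty}M\,\Pi^\theta_Mf(x)+(b-\theta)\sum_M\gamma_M\Pi^\theta_Mf(x).\tag{3.5}$$

Take first $f=x_1^2$ and $x=0$. Then $\Pi^\theta_Mf(0)=(\alpha_1)_{(2)}/(\theta+M)_{(2)}$. The limit in (3.5) is zero and the series is positive, so $b\ge\theta$.

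Next, let $g\ge0$ be a polynomial on the first tail, vanishing at a point $v$. Take $f=u^ig$ with $i\ge\deg g$, and $x=(0,v)$. By (3.4),

$$\Pi^\theta_Mf(x)=\frac{(\beta_1+M)_{(i)}}{(\theta+M)_{(i)}}\,\Pi_M'^{\,\beta_1}g(v).$$

The limit in (3.5) is therefore $\Lambda'^{\,\beta_1}g(v)$, for every $i$.

The fraction above is at most 1 and tends to 0 as $i\to\infty$. If $g_k$ is the component of $g$ in $\mathcal H_k'$, then $\sum_kg_k(v)=0$ and $\beta_1<\theta$ give

$$|\Pi_M'^{\,\beta_1}g(v)|\le\sum_k|g_k(v)|\bigl(1-\pi^\theta_M(k)\bigr).$$

By (3.3) and dominated convergence, the series in (3.5) tends to 0 as $i\to\infty$. Thus $\Lambda'^{\,\beta_1}$ is conditionally positive.

The inequality $b\ge\theta$, applied to the first tail, now gives $\beta_1\ge\theta_2$. Iterating proves (i). ∎

**Remark 3.3.** Under (i), the sequences in (iii) define a $\mu$-reversible Feller semigroup on $\Delta$, with eigenfunctions (2.1). For Dirichlet laws it is that of the Wright–Fisher diffusion. If $c_1>0$, the calculation above gives $\Lambda^\theta x_2^4(0)>0$, so the generator is not a second-order differential operator.

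### 3.3. All kernel sequences in infinite dimension

**Theorem 3.4.** *Let $D=\infty$ and $c_j\ge0$ for all $j$. A kernel sequence $\rho$ is a c.c.s. if and only if*

$$\rho_m=\sum_{0\le M\le\infty}\nu_M\,\pi_M^\theta(m)\tag{3.6}$$

*for a probability distribution $\nu$ on $\{0,1,\dots,\infty\}$. The distribution $\nu$ is unique.*

*Proof.* Sufficiency is Theorem 3.2.

For necessity we first construct elements of $\mathcal H_m$, $m\ge1$, that are almost non-negative. Since $\sum_j\alpha_j\le\theta$, we have $\alpha_j\to0$. Choose $j_1<\dots<j_{m-1}=J<l$, with $J=0$ if $m=1$, and put

$$h=(x_l-\varepsilon_mu_J)\prod_{i<m}(x_{j_i}-\varepsilon_iu_{j_i-1}),$$

where

$$\varepsilon_i=\frac{\alpha_{j_i}}{\theta_{j_i}+2(m-i)}\quad(i<m),\qquad \varepsilon_m=\mathbb E\left[\frac{X_l}{u_J(X)}\right].$$

The first factor is a linear combination of the $R_{e_p}$ with $p>J$, where $e_p$ is the $p$th unit vector. By (2.1), $h$ is a linear combination of the $R_n$ with $n=e_{j_1}+\dots+e_{j_{m-1}}+e_p$. Hence $h\in\mathcal H_m$.

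Taking the $j_i$ large, and then $l$ large, makes every $\varepsilon_i$ small. Then $h$ is uniformly close to $x_{j_1}\cdots x_{j_{m-1}}x_l$. So for each $\eta>0$ there is $h\in\mathcal H_m$ with $h\ge-\eta$ everywhere and $h\ge m^{-m}-\eta$ at some point. The same holds for the first tail.

Suppose now that $\rho$ is a c.c.s. with finite support. By triangularity, (3.6) holds with finitely many real $\nu_M$, and they sum to 1. Put $\tilde\nu_M=\nu_M/B(\beta_1+M,\alpha_1)$. For $f=F(u)g(v)$, formula (3.4) gives

$$K_\rho f(0,v)=\int_0^1F(s)\,s^{\beta_1-1}(1-s)^{\alpha_1-1}\sum_M\tilde\nu_Ms^M\,\Pi_M'^{\,\beta_1}g(v)\,\mathrm ds.$$

Here $F$ may be $s^{\deg g}$ times any non-negative polynomial. Therefore

$$\sum_M\tilde\nu_Ms^M\,\Pi_M'^{\,\beta_1}g(v)\ge0\qquad\text{for all } g\ge0,\ \text{all } v,\ \text{and } 0\le s\le1.$$

The choice $g=1$, $s=0$ gives $\nu_0\ge0$. For $m\ge1$, take $g=h+\eta$ with $h\in\mathcal H'_m$ as above, and let $\eta\to0$. We obtain

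$$\sum_{M\ge m}\tilde\nu_Ms^M\pi_M^{\beta_1}(m)\ge0.$$

Dividing by $s^m$ and letting $s\to0$ gives $\nu_m\ge0$.

A general c.c.s. $\rho$ is the limit, as $L\to\infty$, of the finitely supported c.c.s. $\rho\,\pi_L^\theta$. The set $\{0,1,\dots,\infty\}$ is compact and $M\mapsto\pi^\theta_M(m)$ is continuous on it, so (3.6) passes to the limit.

For uniqueness, partial fractions show that the functions $M\mapsto\pi^\theta_M(m)$ span the same space as $1$ and the functions $1/(\theta+M+i)$, $i\ge0$. So $\rho$ determines all the moments $\int_0^1s^{\theta+i-1}\sum_{M<\infty}\nu_Ms^M\,\mathrm ds$, and hence determines $\nu$. ∎

## 4. The two-parameter GEM distribution

The GEM$(\sigma,\vartheta)$ law, with $0\le\sigma<1$ and $\vartheta>-\sigma$, has

$$D=\infty,\qquad \alpha_j=1-\sigma,\qquad \beta_j=\vartheta+j\sigma.$$

Thus $c_j=-1$ for every $j$, and Theorem 3.2 rules out the Wright–Fisher eigenvalues. Much more is true.

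**Theorem 4.1.** *A kernel sequence is a c.c.s. for GEM$(\sigma,\vartheta)$ if and only if $\rho_1=\rho_2=\cdots\in[0,1]$.*

*Proof.* These sequences come from mixing $X=Y$ with independence. Conversely, let $\rho$ be a c.c.s.

*Step 1: $\rho$ is a moment sequence.* By Rodrigues' formula,

$$(1-x)^i=\sum_lq^{a,b}_{i,l}\,Q^{a,b}_l(x)$$

with $q^{a,b}_{i,l}\ge0$. These coefficients sum to 1 in $l$, and $q_{i,0}^{a,b}=b_{(i)}/(a+b)_{(i)}$.

Write $u_j^m=\prod_{i\le j}(1-b_i)^m$, where $b_i=x_i/u_{i-1}$, and expand the factors in the order $i=j,j-1,\dots,1$. If $n_{i+1}+\dots+n_j=k$, keep $(1-b_i)^k$ and expand $(1-b_i)^{m-k}$ in the $Q_{n_i}^{\alpha_i,\beta_i+2k}(b_i)$. This expresses $u_j^m$ as the average of $R_n$ over a random multi-index $n$ with $|n|\le m$.

While $k<m$, the conditional probability that $n_i\ge1$ is at least $\alpha_i/(\theta_i+2m)$. These bounds have infinite sum, so $\mathbb P(|n|=m)\to1$ as $j\to\infty$.

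Let $Y$ have law $K_\rho(0,\cdot)$. Then $\mathbb E[u_j(Y)^m]=\mathbb E[\rho_{|n|}]$, and in the limit

$$\rho_m=\mathbb E\bigl[(1-|Y|)^m\bigr].$$

Hence $\rho_1\ge\rho_2\ge0$. If $\rho_1=\rho_2$, then $|Y|\in\{0,1\}$ almost surely, and the theorem follows. Suppose from now on that $\rho_1>\rho_2$.

*Step 2: an inequality for quadratic forms.* Let $f\ge0$ be a homogeneous quadratic form in $x$. Let $f_0$ be its mean and $f_1$ its component in $\mathcal H_1$. Since $f(0)=0$,

$$K_\rho f(0)=(1-\rho_2)f_0+(\rho_1-\rho_2)f_1(0),\qquad \Lambda^bf(0)=2(b+1)f_0+(b+2)f_1(0).\tag{4.1}$$

Positivity of $K_\rho$ therefore gives a constant $C$, independent of $f$, such that

$$\Lambda^\theta f(0)\ge-Cf_0.\tag{4.2}$$

Put $f^{(j)}(v)=f(0,\dots,0,v)$, with $j$ zeros. Working in the $j$th tail, let $E_j$ be the mean of $f^{(j)}$, and let $A_j=\Lambda^{\theta_{j+1}}f^{(j)}(0)$.

We can write $f=ax_1^2+x_1u\,\ell(v)+u^2f^{(1)}(v)$, with $\ell$ a linear form. By (3.4), the first two terms contribute $O(M^{-2})$ to $\Pi^\theta_Mf(0)$. Thus $A_0=\Lambda'^{\,\beta_1}f^{(1)}(0)$.

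Apply the second identity in (4.1) to $f^{(1)}$, once with $b=\beta_1$ and once with $b=\theta_2=\beta_1+1$. Doing the same in each tail gives

$$A_{j-1}=\frac{\beta_j+2}{\beta_j+3}A_j-\frac{2}{\beta_j+3}E_j.$$

Since $f^{(j)}=0$ for large $j$,

$$\Lambda^\theta f(0)=-\sum_{j\ge1}\omega_jE_j,\qquad \omega_j=\frac2{\beta_j+3}\prod_{i<j}\frac{\beta_i+2}{\beta_i+3}.\tag{4.3}$$

All $E_j$ are non-negative. To contradict (4.2), it suffices to make $\sum_{j\geq1}\omega_jE_j/E_0$ arbitrarily large.

*Step 3: test functions.* If $\sigma=0$, take $f=x_{j+1}^2$. Then

$$\frac{\omega_jE_j}{E_0}=\frac{2}{\vartheta+2}\left(\frac{(\vartheta+2)^2}{\vartheta(\vartheta+3)}\right)^{j}\to\infty.$$

If $\sigma>0$, then $\omega_j\asymp j^{-1-1/\sigma}$ and $\mathbb E[u_j(X)^2]\asymp j^{2-2/\sigma}$. Take $f=\ell^2$, where

$$\ell=\sum_{i=J+1}^{2J}R_{e_i}-\sum_{i=2J+1}^{3J}R_{e_i}.$$

This is a linear form, because $\ell(0)=0$. The $R_{e_i}$ are orthogonal, and

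$$\mathbb E[R_{e_i}^2]=\frac{\beta_i}{\alpha_i(\theta_i+1)}\,\mathbb E[u_{i-1}(X)^2].$$

Hence $E_0=O(J^{3-2/\sigma})$.

On the face $x_1=\dots=x_j=0$, the polynomial $R_{e_i}$ equals 1 for $i\le j$, and has mean zero under the $j$th tail for $i>j$. So $E_j\ge(j-J)^2$ for $J<j\le2J$. The sum in (4.3) is therefore at least a constant times $J^{2-1/\sigma}$. Its ratio to $E_0$ is at least a constant times $J^{1/\sigma-1}$, which tends to infinity. ∎

**Remark 4.2.** The ranked frequencies behave quite differently: every Pólya urn sequence is a c.c.s. for the Poisson–Dirichlet law [11]. Theorem 4.1 shows that these sequences are lost in size-biased order. There is no conflict with the GEM diffusions of [7], whose eigenfunctions are polynomials in the sticks rather than in the frequencies.

## 5. Product formulae on beta-Stacy distributions

### 5.1. The parameter region

Let

$$\mathcal G=\{(a,b):\ a\ge b>0,\ \text{and either } b\ge\tfrac12\ \text{or}\ a+b\ge2\}.$$

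Gasper's theorem [8] states that $\{Q_n^{a,b}\}$ has a product formula at 0 if and only if $(a,b)\in\mathcal G$.

If (2.1) has a product formula at $e$, every $|R_{e_j}|$ is maximal at $e$. This forces $e=0$ when $D=\infty$, and $e\in\{0,e_D\}$ otherwise. Interchanging $x_D$ with $u_D$ exchanges these two points. It swaps $\alpha_D$ with $\beta_D$, rescales the $R_n$, and leaves the $c_j$ unchanged. So it is enough to consider $e=0$.

**Theorem 5.1.**

*(a) If (2.1) has a product formula at 0, then $c_j\ge0$ and $(\alpha_j,\beta_j)\in\mathcal G$ for all $j$. In particular, $D\le1+\log_2\theta<\infty$.*

*(b) The system (2.1) has a product formula at 0 if $D<\infty$ and*

$$c_j\ge0\quad(j<D),\qquad(\alpha_j-\beta_j+\beta_D,\ \beta_D)\in\mathcal G\quad(j\le D).\tag{5.1}$$

*All canonical correlations are then given by (2.2).*

*(c) For $D<\infty$, condition (5.1) is also necessary if $\beta_D\ge\frac12$, or if $\mu$ is a Dirichlet law.*

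Thus for $\beta_D\ge\frac12$ the exact condition is that $\alpha_j\ge\beta_j$ for $j\le D$, and $\beta_j\ge\alpha_{j+1}+\beta_{j+1}$ for $j<D$.

### 5.2. Operators on the cone

Let $D<\infty$. Identify $\Delta$ with $\{w\in\mathbb R_+^{D+1}:|w|=1\}$ through $w=(x_1,\dots,x_D,u_D)$. For $h\in\mathcal H_k$, put $\tilde h(w)=|w|^kh(w/|w|)$. Every polynomial in $w$ decomposes uniquely into terms $|w|^i\tilde h$. Define

$$\mathcal B^b\bigl(|w|^i\tilde h\bigr)=i(i+b+2k-1)\,|w|^{i-1}\tilde h,\qquad \mathcal S_z^a(\mathcal B)=\sum_{m\ge0}\frac{z^m\mathcal B^m}{m!\,a_{(m)}}.$$

The cone of the $D$th tail is a half-line, on which $\mathcal B^b=w\partial^2+b\partial$. We write $\mathcal B_i^b$ for this operator acting on the single coordinate $w_i$. As before, primes refer to the first tail, whose cone has coordinates $w'=(w_2,\dots,w_{D+1})$.

**Lemma 5.2.**

*(i) $\mathcal B^\theta=\mathcal B_1^{\alpha_1}+\mathcal B'^{\,\beta_1}$.*

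*(ii) If the operators $\mathcal A_i$ commute and $\xi$ is Dirichlet$(a_1,a_2,\dots)$, then*

$$\mathcal S_z^{|a|}\Bigl(\sum_i\mathcal A_i\Bigr)=\mathbb E\prod_i\mathcal S^{a_i}_{z\xi_i}(\mathcal A_i).$$

*(iii) In one variable, $\mathcal S_z^b(\mathcal B^b)f(0)=f(z)$.*

*(iv) Define $K_yR_n=R_n(y)R_n$, without assuming positivity. Regard a polynomial $f$ on $\Delta$ as a polynomial in $w'$, through $x_1=1-|w'|$. Let $x=(x_1,(1-x_1)v)$ and $y=(y_1,(1-y_1)t)$, and put $s=(1-x_1)(1-y_1)$. Then*

$$K_yf(x)=K'_t\Bigl[\bigl(\mathcal S^{\alpha_1}_{x_1y_1}(\mathcal B'^{\,\beta_1})f\bigr)(s\,\cdot\,)\Bigr](v).\tag{5.2}$$

*Proof.* (i) Let $h\in\mathcal H'_k$, $a=\alpha_1$ and $b=\beta_1+2k$. On $F(w_1,|w'|)\tilde h(w')$, the right side acts by applying

$$p\partial_p^2+a\partial_p+q\partial_q^2+b\partial_q$$

to $F(p,q)$. This operator annihilates

$$U_n(p,q)=(p+q)^nQ^{a,b}_n\!\left(\frac p{p+q}\right)=\sum_m\frac{n_{[m]}(n+b-1)_{[m]}}{m!\,a_{(m)}}(-p)^mq^{n-m}.$$

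By the product rule, it sends $(p+q)^iU_n$ to $i(i+a+b+2n-1)(p+q)^{i-1}U_n$. This is the action of $\mathcal B^\theta$.

(ii) Expand both sides, using $\mathbb E[\xi^l]=\prod_i(a_i)_{(l_i)}/|a|_{(|l|)}$.

(iii) We have $(\mathcal B^b)^mw^m=m!\,b_{(m)}$.

(iv) Bateman's bilinear sum (see [14]) states that if $Q_n^{a,b}(1-s)=\sum_i\kappa_is^i$, then

$$Q^{a,b}_n(x_1)\,Q^{a,b}_n(y_1)=\sum_i\kappa_i\sum_m\frac{i_{[m]}(i+b-1)_{[m]}}{m!\,a_{(m)}}(x_1y_1)^m\bigl((1-x_1)(1-y_1)\bigr)^{i-m}.$$

With $a=\alpha_1$ and $b=\beta_1+2|n'|$, this gives (5.2) for $f=R_n$. ∎

Say that an operator $\mathcal S$ on a cone is *$z$-positive* if, at each $w$, the map $f\mapsto\mathcal Sf(w)$ is integration against a probability measure carried by the points of total mass at most $(\sqrt z+\sqrt{|w|})^2$.

For $D=1$, formula (5.2) reads

$$K_yf(x)=\mathcal S^a_{xy}(\mathcal B^b)f\bigl((1-x)(1-y)\bigr).$$

Taking $x=y$ and rescaling, Gasper's theorem gives

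$$(a,b)\in\mathcal G\quad\Longrightarrow\quad\mathcal S_z^a(\mathcal B^b)\text{ is $z$-positive on }\mathbb R_+\text{ for all }z\ge0.\tag{5.3}$$

The next proposition extends (5.3) to the tails. Its proof treats the censored observations as an extra type, whose mass is then returned to the other types by means of Theorem 3.2.

**Proposition 5.3.** *Suppose that all $c_j\ge0$, all $\alpha_j\ge\frac12$, and $(\delta+\beta_D,\beta_D)\in\mathcal G$. For $1\le j\le D$ and $z\ge0$, the operator $\mathcal S_z^{\beta_j+\delta}(\mathcal B^{\beta_j})$ is $z$-positive on the cone of the $j$th tail.*

*Proof.* We use downward induction on $j$. The case $j=D$ is (5.3).

For $j<D$, work on the cone of the $j$th tail. Add a coordinate $w_0\ge0$, and define a linear map $\iota$ by

$$\iota\bigl(|w|^i\tilde h\bigr)(w_0,w)=(w_0+|w|)^i\,\tilde h(w).$$

Put $s=w_0+|w|$ and $r=|w|/s$. Then $\iota f(w_0,w)$ is obtained by applying the operator with eigenvalues $r^m$ to $f(s\,\cdot\,)$, and evaluating at $w/|w|$. By Theorem 3.2, and by continuity at $w=0$, it is non-negative whenever $f$ is non-negative on the points of mass $s$.

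Also $\iota f(0,w)=f(w)$. Since $\beta_j=c_j+\theta_{j+1}$, direct calculation and Lemma 5.2(i) give

$$\iota\,\mathcal B^{\beta_j}=\bigl(\mathcal B_0^{c_j}+\mathcal B^{\theta_{j+1}}\bigr)\iota=\bigl(\mathcal B_0^{c_j}+\mathcal B_1^{\alpha_{j+1}}+\mathcal B'^{\,\beta_{j+1}}\bigr)\iota,$$

where indices and primes are now relative to the $j$th tail. By Lemma 5.2(ii),

$$\mathcal S_z^{\beta_j+\delta}(\mathcal B^{\beta_j})f(w)=\mathbb E\Bigl[\mathcal S^{c_j}_{z\xi_0}(\mathcal B_0^{c_j})\,\mathcal S^{\alpha_{j+1}}_{z\xi_1}(\mathcal B_1^{\alpha_{j+1}})\,\mathcal S^{\beta_{j+1}+\delta}_{z\xi_2}(\mathcal B'^{\,\beta_{j+1}})\,\iota f\Bigr](0,w),$$

where $\xi$ is Dirichlet$(c_j,\alpha_{j+1},\beta_{j+1}+\delta)$. If $c_j=0$, the coordinate $w_0$ is simply omitted.

The three factors act on separate variables. The first evaluates at $w_0=z\xi_0$, by Lemma 5.2(iii). The second is $z\xi_1$-positive, by (5.3). The third is $z\xi_2$-positive, by induction. The resulting product measure is carried by points of mass at most

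$$z\xi_0+\bigl(\sqrt{z\xi_1}+\sqrt{w_1}\bigr)^2+\bigl(\sqrt{z\xi_2}+\sqrt{|w'|}\bigr)^2\le\bigl(\sqrt z+\sqrt{|w|}\bigr)^2,$$

by the Cauchy–Schwarz inequality. The positivity of $\iota$ completes the proof. ∎

### 5.3. Proof of Theorem 5.1

(b) Condition (5.1) gives $\theta_D\ge1$ and $\alpha_j\ge\beta_j$, so every $\alpha_j\ge\frac12$. Apply Proposition 5.3 with $j=1$ and $\delta=\alpha_1-\beta_1$. Since

$$\sqrt{x_1y_1}+\sqrt{(1-x_1)(1-y_1)}\le1,$$

the function in brackets in (5.2) is non-negative whenever $f\ge0$ on $\Delta$. The first tail also satisfies (5.1), so $K'_t$ is positive by induction on $D$. Hence $K_y$ is positive.

(a) A product formula passes to the finite-dimensional marginals, so we may assume $D<\infty$. The first marginal gives $(\alpha_1,\beta_1)\in\mathcal G$. Taking $x_1=y_1=0$ in (5.2) shows that the first tail has a product formula.

If $D\ge2$, let $g\ge0$ be a polynomial of degree $k$ on the first tail, vanishing at $v$, and put $f=u^kg$. From the definitions,

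$$\mathcal B'^{\,\beta_1}f(sv)=s^{k-1}\Lambda'^{\,\beta_1}g(v).$$

Take $t=0$ and $x_1=\frac12$ in (5.2). Then

$$0\le K_yf(x)=\frac{y_1s^{k-1}}{2\alpha_1}\,\Lambda'^{\,\beta_1}g(v)+O(y_1^2)\qquad(y_1\downarrow0).$$

So $\Lambda'^{\,\beta_1}$ is conditionally positive, and $c_1\ge0$ by Theorem 3.2. Iterating gives the stated conditions for all $j$. They imply $1\le\theta_{j+1}\le\beta_j\le\theta_j/2$, which bounds $D$.

(c) If $\beta_D\ge\frac12$, condition (5.1) follows from (a).

Let $\mu$ be Dirichlet, with $D\ge2$, and put $\alpha_{D+1}=\beta_D$. Lemma 5.2(i) gives $\mathcal B'^{\,\beta_1}=\sum_{i\ge2}\mathcal B_i^{\alpha_i}$. By (a), the number $a=\alpha_1-\beta_1+\beta_D$ is positive.

In (5.2), take $v=t=0$, $z=x_1y_1>0$ and

$$f=(1-w_2-\dots-w_D)^Lg(w_{D+1}),$$

where $g\ge0$ on $[0,1]$. Lemma 5.2(ii) and (iii) give

$$0\le\mathbb E\Bigl[\bigl(1-z(1-\xi)\bigr)^L\,\mathcal S^a_{z\xi}(\mathcal B^{\beta_D})g(s)\Bigr],$$

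where $\xi$ is beta$(a,\beta_1-\beta_D)$. As $L\to\infty$, the normalized weight concentrates at $\xi=1$. So $\mathcal S^a_z(\mathcal B^{\beta_D})g(s)\ge0$, which is the product formula for $\{Q_n^{a,\beta_D}\}$.

Gasper's theorem gives $(a,\beta_D)\in\mathcal G$. The same argument applies to every tail. ∎

**Example 5.4.** The Dirichlet$(4,2,\frac14)$ law has a product formula. The Dirichlet$(3,2,\frac14)$ law has none, although each of its sticks satisfies Gasper's condition. The beta-Stacy law with sticks beta$(3,3)$ and beta$(1,1)$ has a product formula and is not Dirichlet.

## 6. Arbitrary orthogonal systems on the Dirichlet distribution

In several variables there are many systems, and one might hope to escape (5.1) by choosing a better one. For Dirichlet laws this is impossible. In this section there are $d=D+1$ types, with coordinates $x_1+\dots+x_d=1$ and vertices $e_1,\dots,e_d$. The vertex $e_d$ is the former origin.

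**Theorem 6.1.** *Let $\alpha_1\ge\dots\ge\alpha_d>0$ and $A_j=\sum_{i>j}\alpha_i$. The Dirichlet$(\alpha)$ law has a system of orthogonal polynomials with a product formula if and only if, for every $j<d$,*

$$\alpha_j\ge A_j,\qquad\text{and either}\quad\alpha_d\ge\tfrac12\quad\text{or}\quad\alpha_j-A_j+2\alpha_d\ge2.$$

*The system is then (2.1), up to constant factors. In particular, no symmetric Dirichlet law with $d\ge3$ has such a system.*

The proof uses the operators

$$L_{jl}=x_jx_l(\partial_j-\partial_l)^2+(\alpha_jx_l-\alpha_lx_j)(\partial_j-\partial_l),$$

which are symmetric in $L^2(\mu)$. It is known [12] that

$$\sum_{i\le j<l}L_{jl}\,R_n=-N_{i-1}(N_{i-1}+A_{i-1}-1)\,R_n,\qquad 1\le i<d.\tag{6.1}$$

In particular, $\sum_{j<l}L_{jl}=\Lambda^\theta$. Commuting families of linear combinations of such operators are the Gaudin algebras studied in [1]. We need only one elementary step of that analysis.

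*Proof.* In view of Theorem 5.1, it suffices to show that a system $\{G\}$ with a product formula is (2.1), with the parameters in decreasing order. We may assume $d\ge3$. Discard the given ordering of the types for now.

*Step 1: the generators.* Every $|G|$ is maximal at the identity point $e$. The sum of the squares of the polynomials of degree one is strictly convex, so $e$ is a vertex. Label it $e_d$. For $i<d$, define

$$L_i=\alpha_i\frac{\mathrm d}{\mathrm ds}K_{e_d+s(e_i-e_d)}\Big|_{s=0}.$$

These operators commute and are symmetric. They are conditionally positive and do not raise degrees. The eigenvalue of $L_i$ on $G$ is $\lambda_i=\alpha_i(\partial_i-\partial_d)G(e_d)$.

Each $G$ is an eigenfunction of $\Lambda^\theta$, with eigenvalue $\Lambda^\theta G(e_d)=\sum_i\lambda_i$. Therefore

$$\sum_{i<d}L_i=\Lambda^\theta.\tag{6.2}$$

*Step 2: they are differential operators.* By (6.2), we have $0\le L_if(x)\le\Lambda^\theta f(x)$ whenever $f\ge0$ and $f(x)=0$.

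If a polynomial $h$ vanishes to third order at $x$, then for every $\eta>0$,

$$|h(z)|\le C\bigl(\eta\|z-x\|^2+\eta^{-1}\|z-x\|^4\bigr)\quad\text{on }\Delta.$$

Since $\Lambda^\theta$ has order two, this gives $|L_ih(x)|\le C'\eta$. Hence $L_ih(x)=0$, and $L_i$ is a differential operator of order at most two.

Put $\Gamma_i(f,g)=\frac12\bigl(L_i(fg)-fL_ig-gL_if\bigr)$. This form is positive semidefinite at each point, and

$$0\le\Gamma_i(x_j,x_j)\le x_j(1-x_j).$$

For $j\ne l$, the polynomial $\Gamma_i(x_j,x_l)$ has degree at most two. By the Cauchy–Schwarz inequality, it vanishes on the faces $x_j=0$ and $x_l=0$. So it equals $-a^i_{jl}x_jx_l$ for a constant $a^i_{jl}$. Evaluating $\Gamma_i(x_j,x_j)$ on the edge $[e_j,e_l]$ shows that $a^i_{jl}\ge0$.

A symmetric operator that annihilates constants is determined by its form $\Gamma$. Thus

$$L_i=\sum_{j<l}a^i_{jl}L_{jl}.$$

Since $K_yf(e_d)=f(y)$, evaluation at $e_d$ gives $a^i_{jd}=\delta_{ij}$. By (6.2), $\sum_ia^i_{jl}=1$.

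*Step 3: commutation.* The $L_{jl}$ preserve homogeneous degree, so the $L_i$ also commute as operators on $\mathbb R^d$. The principal symbol of the commutator of $\sum a_{jl}L_{jl}$ and $\sum a'_{jl}L_{jl}$ is, up to a non-zero constant,

$$\sum_{j<l<m}x_jx_lx_m(\xi_j-\xi_l)(\xi_l-\xi_m)(\xi_m-\xi_j)\,\det\begin{pmatrix}1&1&1\\a_{jl}&a_{lm}&a_{mj}\\a'_{jl}&a'_{lm}&a'_{mj}\end{pmatrix}.$$

So every determinant vanishes. Take $m=d$, $a=a^i$ with $i\notin\{j,l\}$, and $a'=a^j$. The determinant is then $-a^i_{jl}$. Consequently

$$L_i=\sum_{l\ne i}a_{il}L_{il},\qquad a_{id}=1,\qquad a_{il}\ge0,\qquad a_{il}+a_{li}=1\quad(i\neq l,\ i,l<d).\tag{6.3}$$

*Step 4: a variance inequality.* Near a vertex $e_l$, use the coordinates $(x_j)_{j\ne l}$. In these coordinates $L_{jl}$ is $\mathcal B_j^{\alpha_j}$, which lowers homogeneous degree by one, plus terms that preserve degree. The operators $L_{jm}$ with $j,m\ne l$ preserve degree.

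At $e_d$, this shows that

$$\lambda_i^2=L_i^2G(e_d)=\alpha_i(\alpha_i+1)\,\partial_i^2G(e_d)-\sum_j\kappa_j\lambda_j,$$

with constants $\kappa_j$ independent of $G$. So for $y=e_d+s(e_i-e_d)$, on each polynomial,

$$K_y=I+\frac{s}{\alpha_i}L_i+\frac{s^2}{2\alpha_i(\alpha_i+1)}\Bigl(L_i^2+\sum_j\kappa_jL_j\Bigr)+O(s^3).$$

Now work at the vertex $e_i$. Put

$$\zeta=\sum_{l:\,a_{il}>0}\frac{x_l}{a_{il}},\qquad b=\sum_{l:\,a_{il}>0}\alpha_l.$$

The degree-lowering part of $L_i$ sends $\zeta^m$ to $m(m+b-1)\zeta^{m-1}$, and $L_j\zeta^2(e_i)=0$ for all $j$. Therefore

$$K_y\zeta(e_i)=\frac{b}{\alpha_i}\,s+O(s^2),\qquad K_y\zeta^2(e_i)=\frac{b(b+1)}{\alpha_i(\alpha_i+1)}\,s^2+O(s^3).$$

Positivity gives $K_y\zeta^2\ge(K_y\zeta)^2$, and so $\alpha_i\ge b$. That is,

$$\alpha_i\ge\alpha_d+\sum_{l<d:\,a_{il}>0}\alpha_l.\tag{6.4}$$

*Step 5: identification.* For distinct $i,l<d$, inequality (6.4) shows that $a_{il}>0$ implies $\alpha_i>\alpha_l$. By (6.3), exactly one of $a_{il}$ and $a_{li}$ equals 1, and the other is 0.

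Relabel the first $d-1$ types so that $\alpha_1>\dots>\alpha_{d-1}$. By (6.4), also $\alpha_{d-1}\ge\alpha_d$. Then $L_i=\sum_{l>i}L_{il}$, so each $G$ is a joint eigenfunction of the operators in (6.1).

The map $N\mapsto N(N+A-1)$ is strictly increasing on the non-negative integers when $A>0$. The joint eigenvalues in (6.1) therefore determine $n$, and each $G$ is a multiple of some $R_n$. ∎
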